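\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\amin}{\underline{a}}
\newcommand{\amax}{\overline{a}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of polynomial decay of correlations in a linked-twist map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Springham and Sturman proved that the correlations of H\"older observables under a canonical linked-twist map of the torus are $\OO(1/n)$. We give a short, self-contained proof of their theorem which needs no Young tower, no invariant manifolds and no prior knowledge of ergodicity. The map is compared by shadowing with a small random perturbation of itself, and the perturbation is shown to satisfy a Doeblin condition.
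\end{abstract}

\section{Introduction}\label{Intro}

The speed with which a chaotic map forgets its initial condition is measured by the decay of its correlations. For the Arnold Cat Map the decay is exponential, and the proof is a short computation with Fourier series. When hyperbolicity ceases to be uniform the decay is often only polynomial, and the proofs are usually much longer.

Linked-twist maps are a case in point. They are compositions of two shears, each supported on an annulus, and their hyperbolicity degenerates at the boundary of the domain. Ergodicity and mixing were established for various families by Burton and Easton \cite{be}, Wojtkowski \cite{woj} and Przytycki \cite{prz}, and the book \cite{sow} describes their use as models of fluid mixing. The rate of mixing was found by Springham and Sturman \cite{ss}, using machinery developed for billiards; its sharpness is discussed in \cite{ss2}. Here we obtain the same rate by elementary means.

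Let $\mathbb{S}^1=\mathbb{R}/2\mathbb{Z}$ and $I=[0,1]$. In the torus $\T^2=\mathbb{S}^1\times\mathbb{S}^1$ consider the sets
$$
P=\mathbb{S}^1\times I,\qquad Q=I\times\mathbb{S}^1,\qquad R=P\cup Q,\qquad S=P\cap Q.
$$
Put $F(x,y)=(x+2y,y)$ on $P$ and $G(x,y)=(x,y+2x)$ on $Q$, and extend both maps to $R$ by the identity. The \emph{linked-twist map} is $H=G\circ F$. It preserves the Lebesgue measure $\mu$, which we normalise on $\T^2$ so that $\mu(R)=1$. The \emph{correlation function} of $\vphi,\psi:R\to\mathbb{R}$ is
$$
C_n(\vphi,\psi,H,\mu)=\int_R(\vphi\circ H^n)\psi\dd\mu-\int_R\vphi\dd\mu\int_R\psi\dd\mu .
$$
For $0<\alpha\le1$ let $\mathcal{H}_\alpha$ be the space of $\alpha$-H\"older functions on $R$. We prove the main theorem of \cite{ss}:

\begin{theo}\label{thm:main}
For every $\alpha$ and all $\vphi,\psi\in\mathcal{H}_\alpha$ we have $|C_n(\vphi,\psi,H,\mu)|=\OO(1/n)$.
\end{theo}

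The implied constant depends only on $\alpha$ and the H\"older norms of $\vphi$ and $\psi$.

Section~\ref{Background} recalls the earlier proofs and outlines ours. In Section~\ref{Recurrence} we write the map as a recurrence relation and estimate its derivative, and in Section~\ref{Shadow} we show that small kicks have little effect on correlations. Section~\ref{Growth} concerns the growth of line-segments, from which a Doeblin condition for the kicked map is derived in Section~\ref{Doeblin}. Theorem~\ref{thm:main} is deduced in Section~\ref{Proof}, and Section~\ref{Others} comments on the scope of the method.

\section{Decay of correlations and random perturbations}\label{Background}

The proofs known to us start from the first-return map to $S$. In \cite{ss} this map is shown to be Bernoulli, using the theory of Katok and Strelcyn \cite{ks}, and to satisfy the conditions of Chernov and Zhang \cite{cz}. These provide a Young tower with exponential tails \cite{young}. An argument of Markarian \cite{mark}, sharpened by showing that long returns to $S$ are isolated, then gives polynomial tails for $H$, and the rate follows from \cite{young2}. Vaienti and Zhang \cite{vz} replace the last steps by a general coupling theorem, whose hypotheses again include mixing, absolute continuity and one-step expansion for the return map. The tower scheme is applied to a related map in \cite{msw}.

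We invoke none of these results, although we borrow several ideas. The argument has three parts.

\subsection*{Shadowing}

During $n$ iterates we give the orbit kicks whose size is a large negative power of $n$. This alters correlations by only $\OO(1/n)$, because kicked orbits are shadowed by true ones and the correspondence between them preserves area. Estimating a deterministic mixing rate through a random perturbation is the method used by Liverani, Saussol and Vaienti \cite{lsv} for intermittent interval maps. There the comparison rests on the regularity of densities, and the final bound carries an extra logarithmic factor.

\subsection*{A Doeblin condition}

Apply a vertical kick, then $N$ iterates, then a horizontal kick. The transition density is a weighted count of the intersections of a horizontal segment with the image of a vertical one, and we bound it from below. The closest earlier argument is that of Elgindi, Liss and Mattingly \cite{elm}, who use the area formula and the growth of segments in this way for kicked, uniformly hyperbolic shear maps. (Their rate for the unperturbed map comes from the spectral theory of \cite{dl}.)

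Our growth estimates are elementary versions of standard ones. The weighted count of short pieces follows the one-step expansion method of \cite{cz}, and the proof of Theorem~\ref{thm:growth}(b) is a finite form of the Borel--Cantelli construction of local invariant manifolds \cite{ks}. That a segment spanning a cell of large return time goes on to grow near a corner of $S$ was observed in \cite[Section~4]{ss}. The intersection of long segments is the classical mechanism of \cite{be,woj,prz}.

\subsection*{Blocks of unequal length}

The Doeblin condition fails on a set of measure $\OO(1/N)$. A block of $N$ iterates therefore contracts the $L^1$ norm by a fixed factor up to an error $\OO(1/N)$, in the manner of a weak Poincar\'e inequality \cite{rw}. Blocks of equal length would give the rate $(\log n)/n$. We remove the logarithm by putting short blocks first and long blocks last, so that the larger errors are damped.

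\section{A recurrence relation for the map}\label{Recurrence}

Define a continuous, non-decreasing function $f:\mathbb{R}\to\mathbb{R}$ by $f(y)=\min\{2y,2\}$ for $0\le y\le2$ and $f(y+2)=f(y)+2$. Then
$$
T(x,y)=(y,\,x+f(y))
$$
is an area-preserving homeomorphism of $\T^2$, with $T(R)=R$ and $T^2=H$ on $R$. From now on we work with $T$.

Write the orbit of $z$ as $T^kz=(x_k,x_{k+1})$. Let $e_k=1$ if $x_k\in I$ modulo $2$, and $e_k=0$ otherwise. The orbit and a tangent vector $(a_k,a_{k+1})$ along it satisfy
\begin{align}
x_{k+1}&=x_{k-1}+f(x_k),\label{eq:orbit}\\
a_{k+1}&=a_{k-1}+2e_ka_k.\label{eq:tangent}
\end{align}
If $z\in R$ then no two consecutive $e_k$ vanish. We call the time $k$ a \emph{visit} if $T^kz\in S$, that is, if $e_k=e_{k+1}=1$.

Let $\|x\|$ be the distance from $x$ to the nearest integer. By the invariance of $\mu$, uniformly in $k$,
\begin{equation}\label{eq:near}
\mu\{z\in R:\|x_k\|\le\eta\}=\OO(\eta).
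\end{equation}
A \emph{unit square} will mean an open square of side $1$ with integer corners. Since $T$ is affine on each of them, induction on $m$ gives the following.

\begin{lemma}[No cutting]\label{lem:nocut}
Suppose that $(a_k)$ solves \eqref{eq:tangent} along the orbit of $z$, and that $|a_k|<\|x_k\|$ for $0\le k\le m+1$. Then for $0\le k\le m$ the segment from $z$ to $z+(a_0,a_1)$ is mapped affinely by $T^k$ onto the segment from $T^kz$ to $T^kz+(a_k,a_{k+1})$, which lies in a unit square.
\end{lemma}

The quarter-turn $\rho(x,y)=(1-y,x)$ and the half-turn $\iota=\rho^2$ preserve $R$, $S$ and $\mu$. From $f(1-y)=2-f(y)$ we find
\begin{equation}\label{eq:sym}
\iota T=T\iota,\qquad T^{-m}=\iota^m\rho\,T^m\rho^{-1}.
\end{equation}
Thus statements about $T$ and segments of positive slope have counterparts for $T^{-1}$ and segments of negative slope, with the horizontal and vertical directions exchanged.

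Next we describe the motion between visits. For $z=(x,y)\in P$ put $X_j=x+2jy$, and let $r=r(z)$ be the least $j\ge1$ with $X_j\in I$ modulo $2$. The orbit of $z$ continues $(y,X_1),(X_1,y),(y,X_2),\dots$, so its first positive visit is at time $2r-1$, and
\begin{equation}\label{eq:return}
T^{2r-1}z=(y,\,x+2ry).
\end{equation}
On $R\setminus P$ the map $T$ exchanges the two coordinates, sending $z$ into $P\setminus S$.

\begin{lemma}[Slow orbits]\label{lem:slow}
The set of $z\in R$ having no visit among $L$ given consecutive times has measure $\OO(1/L)$.
\end{lemma}

\begin{proof}
By invariance and the preceding remark, it suffices to bound the measure of the set of $z\in P$ with $2r(z)-1\ge L$. Modulo $2$, the point $X_j$ moves in a fixed direction by steps of length $\omega=2\min\{y,1-y\}\le1$. It cannot jump over $I$, and the complement of $I$ has length $1$. Hence $(r-2)\omega\le1$, which forces $\omega=\OO(1/L)$.
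\end{proof}

Call a solution of \eqref{eq:tangent} \emph{non-negative} if $a_0,a_1\ge0$. For such a solution put
$$
\amin_k=\min\{a_k,a_{k+1}\},\qquad \amax_k=\max\{a_k,a_{k+1}\}.
$$

\begin{lemma}\label{lem:cone}
For $z\in R$, a non-negative solution and $k,L\ge0$:
\begin{enumerate}
\item[(i)] $\amin_k$ and $\amax_k$ are non-decreasing in $k$, and $\amax_{k+1}\le3\amax_k$;
\item[(ii)] $a_{k+L}+a_{k+L+1}\ge L\amin_k$;
\item[(iii)] if $k\ge1$ is a visit then $\amin_{k+1}\ge\amax_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $a_k\le a_{k+2}\le a_k+2a_{k+1}$. The sum $a_j+a_{j+1}$ grows by $2e_{j+1}a_{j+1}$ when $j$ is increased by one. So from time $k$ onwards it grows by at least $2\amin_k$ in every two steps, and it starts at no less than $2\amin_k$. This gives (ii). At a visit we have $a_{k+2}\ge a_{k+1}=a_{k-1}+2a_k$, which gives (iii).
\end{proof}

\begin{lemma}[Expansion]\label{lem:expand}
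Fix an integer $K\ge1$. For $z\in R$ outside a set of measure $\OO(1/n)$, every non-negative solution satisfies $\amin_n\ge n^K\amax_0$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $L=\lfloor n/(2K+3)\rfloor$. By Lemma~\ref{lem:slow}, outside a set of measure $\OO(1/n)$ there is a visit strictly between $jL$ and $(j+1)L$ for each $j=0,2,\dots,2K+2$. For these $j$, Lemma~\ref{lem:cone} gives
$$
\amin_{(j+1)L}\ge\amax_{jL},\qquad \amax_{(j+2)L}\ge\tfrac{L}{2}\,\amin_{(j+1)L}.
$$
Therefore $\amin_n\ge\amin_{(2K+3)L}\ge(L/2)^{K+1}\amax_0\ge n^K\amax_0$.
\end{proof}

\section{Shadowing for the kicked map}\label{Shadow}

For $\xi\in\mathbb{R}$ define the \emph{kicked map} $T_\xi(x,y)=(y,\,x+f(y)+\xi)$. Extend $\vphi,\psi\in\mathcal{H}_\alpha$ by zero to $\T^2$. This section is devoted to the following comparison.

\begin{theo}\label{thm:shadow}
Let $n$ be even and let $\widetilde T=T_{\xi_n}\circ\dots\circ T_{\xi_1}$, where $|\xi_k|\le\eps$ for all $k$. Then, uniformly in the $\xi_k$,
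$$
\int(\vphi\circ\widetilde T)\psi\dd\mu-\int(\vphi\circ T^n)\psi\dd\mu=\OO\left((n^2\eps)^\alpha+n^3\eps\right).
$$
\end{theo}

We first solve the linearised problem. No hyperbolicity is needed for this.

\begin{lemma}\label{lem:linear}
Let $n$ and $\xi_k$ be as above and let $e_1,\dots,e_n\in\{0,1\}$. The system
$$
d_{k+1}=d_{k-1}+2e_kd_k+\xi_k\quad(1\le k\le n),\qquad d_0=d_{n+1}=0,
$$
has a unique solution, and $\max_k|d_k|\le4n^2\eps$.
\end{lemma}

\begin{proof}
Take any solution and let $d=\max_k|d_k|$. Multiply the $k$th equation by $d_k$ and sum over $k$. The terms $d_k(d_{k+1}-d_{k-1})$ telescope to zero, leaving $\sum2e_kd_k^2=-\sum\xi_kd_k\le n\eps d$. By the Cauchy--Schwarz inequality,
$$
\sum2e_k|d_k|\le\sqrt{2n\cdot n\eps d}\le\tfrac12d+n^2\eps .
$$
Each $d_k$ of even index is obtained from $d_0=0$ by adding terms $2e_jd_j+\xi_j$. Since $n$ is even, each $d_k$ of odd index is obtained from $d_{n+1}=0$ by subtracting such terms. Hence $d\le\frac12d+n^2\eps+n\eps$, and so $d\le4n^2\eps$. Taking $\eps=0$ shows that this square linear system has trivial kernel, so it is uniquely solvable.
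\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Let $\eta=4n^2\eps$, and let $R'$ be the set of $z\in R$ with $\|x_k\|>\eta$ for $0\le k\le n+1$. By \eqref{eq:near} we have $\mu(R\setminus R')=\OO(n\eta)$. For $z\in R'$ apply Lemma~\ref{lem:linear} to the symbols $e_1,\dots,e_n$ of its orbit. No integer separates $x_k$ from $x_k+d_k$, so $f(x_k+d_k)=f(x_k)+2e_kd_k$. It follows that $(x_k+d_k)$ is the kicked orbit of the point $h(z)=z+(0,d_1)$, and that it has the same symbols. In particular $\widetilde Th(z)=T^nz+(d_n,0)$.

The map $h$ is a translation on each of the finitely many sets where the symbols are constant. It is also injective, because $h(z)$ determines its kicked orbit, hence the symbols, hence $d_1$. So $h$ is a measure-preserving bijection from $R'$ onto a subset of $R$, whose complement in $R$ again has measure $\OO(n\eta)$. Consequently
$$
\int(\vphi\circ\widetilde T)\psi\dd\mu=\int_{R'}\vphi\big(T^nz+(d_n,0)\big)\,\psi\big(z+(0,d_1)\big)\dd\mu(z)+\OO(n\eta).
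$$
The displacements have size at most $\eta$ and stay within unit squares of $R$. Removing them costs $\OO(\eta^\alpha)$, and replacing $R'$ by $R$ costs a further $\OO(n\eta)$.
\end{proof}

\section{Growth of line-segments}\label{Growth}

In this section and the next we fix an integer $K\ge3$ and assume that
\begin{equation}\label{eq:regime}
N\text{ is large},\qquad N^{-K}\le\eps\le N^{-3}.
\end{equation}
Implied constants, and the meaning of `large', may depend on $K$ but on nothing else. Segments are taken without their end-points. The \emph{width} and \emph{height} of a segment are its horizontal and vertical extents, and $|\cdot|$ applied to a subset of a line denotes length.

Let $V(z)=\{z+(0,s):0<s<\eps\}$. Given $\delta>0$, say that a subsegment $\gamma$ of $V(z)$ is \emph{long at time $t$} if $T^t$ maps it affinely onto a segment in $R$ whose width and height both lie in $[\delta,3]$. This image has positive slope, since tangents to $V(z)$ give non-negative solutions of \eqref{eq:tangent}.

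For $m\ge1$, cut $V(z)$ at the points for which one of $x_0,\dots,x_{m+1}$ is an integer. Let $v_m(z)$ be the proportion of $V(z)$ covered by those of the resulting pieces that are long at time $m$. Our aim is the following.

\begin{theo}\label{thm:growth}
There is an absolute constant $\delta\in(0,1/6]$ with these two properties.
\begin{enumerate}
\item[(a)] There is a set $\Omega\subset R$ with $\mu(R\setminus\Omega)=\OO(1/N)$ such that, for every $z\in\Omega$, at least half of $V(z)$ is covered by disjoint subsegments $\gamma$, each of which is long at some time $t(\gamma)\le N/2$.
\item[(b)] For every integer $m\in[N/3,N]$ we have $\int_Rv_m\dd\mu\ge3/4$.
\end{enumerate}
\end{theo}

Part (a) controls nearly every point but does not prescribe the time. Part (b) prescribes the time but holds only on average.

We begin with a single return to $S$. Call a segment \emph{steep} if it lies in $S$ and has direction $(u,1)$ with $0\le u\le1/2$. Call it \emph{tall} if it is steep and has height at least $1/6$.

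\begin{lemma}[Three exceptional pieces]\label{lem:split}
Let $W$ be a steep segment which is not tall, and let $W_r=\{z\in W:r(z)=r\}$. Ignoring end-points, each non-empty $W_r$ is a subsegment which $T^{2r-1}$ maps affinely onto a steep segment, multiplying its height by at least $2r$. With at most three exceptions, these images are mapped affinely onto tall segments by at most $r$ further iterates.
\end{lemma}

\begin{proof}
Regard $X_j=x+2jy$ as a real function on $S=[0,1]^2$. Along $W$ the function $X_2$ varies by at most $(4+\frac12)/6<1$, so either $X_2<3$ throughout $W$ or $X_2>2$ throughout $W$. The symmetry $\iota$ replaces $X_2$ by $5-X_2$, so we may assume the former. Then $X_1=(x+X_2)/2<2$, and
$$
W_1=W\cap\{X_1\le1\},\qquad W_r=W\cap\{X_1>1,\ X_{r-1}<2\le X_r\}\quad(r\ge2).
$$
Indeed, if $X_1>1$ then the first $X_j$ to reach $2$ is less than $3$. For $j=2$ this is our assumption, and for $j\ge3$ it holds because $2y=X_2-X_1<1$. Every $X_j$ increases as we move up $W$, so the $W_r$ are subsegments. By \eqref{eq:return} the direction $(u,1)$ is sent to $(1,2r+u)$. This proves the first assertion.

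Moving up $W$ we meet $W_1$ first, and then the other pieces in decreasing order of $r$. The exceptions are $W_1$ and the first and last of the others, where these exist. Any remaining $W_r$ has $r\ge3$, with $X_r=2$ at its lower end and $X_{r-1}=2$ at its upper end. Let $y'<y''$ be the ordinates of these ends. The equation $X_{r-1}=2$ gives $1/(r-1)\le2y''\le1$, and the image of $W_r$ joins $(y',0)$ to $(y'',2y'')$.

Apply the linear map $A(x,y)=(y,x+2y)$ to this image $k$ times, and let $b'_k$ and $b''_k$ be the ordinates of its ends. Both sequences satisfy $b_{k+1}=b_{k-1}+2b_k$, with initial values $0,y'$ and $2y'',5y''$ respectively. Hence
$$
0\le b'_k\le\tfrac12b''_k,\qquad 2b''_k\le b''_{k+1}\le3b''_k .
$$
Let $k$ be the last index with $b''_k\le1$. Up to this step the segment stays in $S$, where $T=A$, and it remains steep. Its height is then at least $b''_k/2>1/6$. Finally $2^k\le1/b''_0\le r-1$, so $k\le r$.
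\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Throughout, $(a_k)$ is the solution of \eqref{eq:tangent} with $(a_0,a_1)=(0,1)$ along the orbit in question.

\medskip\noindent
(a) Here any $\delta\le1/6$ will do. Since $\frac12+\frac14+\frac16<1$, we can fix $\beta\in(0,1)$ with
$$
\theta=2^{-\beta}+4^{-\beta}+6^{-\beta}<1 .
$$
Choose an integer $K'>K/(1-\beta)$ and let $M=\lfloor N/10\rfloor$. Let $E$ be the set of points of $R$ which either have no visit in $[M,2M]$ or satisfy $\amin_M<M^{K'}$. Lemmas~\ref{lem:slow} and~\ref{lem:expand} give $\mu(E)=\OO(1/N)$. Define $\Omega$ to be the set of $z\in R$ such that
\begin{itemize}
\item $z$ has a visit in $[0,M]$,
\item $\|x_k\|>N\eps$ for $0\le k\le N$,
\item $|V(z)\cap E|\le\eps/4$.
\end{itemize}
Each condition fails on a set of measure $\OO(1/N)$. For the first use Lemma~\ref{lem:slow}, and for the second use \eqref{eq:near} and $\eps\le N^{-3}$. For the third apply Markov's inequality to $\int_R|V(z)\cap E|\dd\mu(z)\le\eps\mu(E)$.

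Fix $z\in\Omega$ and let $t_0\ge0$ be its first visit. The description of the motion between visits shows that $a_k\le k$ for $k\le t_0+1$, and that $(a_{t_0},a_{t_0+1})$ is either $(0,1)$ or of the form $(1,2r)$. By Lemma~\ref{lem:nocut}, applied to $(\eps a_k)$, the map $T^{t_0}$ takes $V(z)$ affinely onto a steep segment.

Starting from this segment, apply Lemma~\ref{lem:split} repeatedly. We obtain a tree of subsegments $\gamma$ of $V(z)$, with root $V(z)$. Each $\gamma$ comes with a time $t$ at which $T^t\gamma$ is steep, and we write the height of $T^t\gamma$ as $J(\gamma)|\gamma|$; thus $J(\gamma)=a_{t+1}$ on $\gamma$. We call $\gamma$ \emph{finished}, and do not subdivide it, if $T^t\gamma$ is tall or is one of the non-exceptional images in the lemma. A finished $\gamma$ has a tall image by time $2t$, because $r\le2r-1\le t$. One more iterate makes it long.

An unfinished segment has at most three unfinished children. They have distinct values of $r$, and passing to a child multiplies $J$ by at least $2r$. The root has $J\ge1$, so the sum of $J^{-\beta}$ over the unfinished segments of generation $j$ is at most $\theta^j$. Since $|\gamma|\le1/J(\gamma)$, the unfinished segments with $J\ge M^{K'}$ have total length at most
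$$
M^{-K'(1-\beta)}\sum_{j\ge0}\theta^j\le\tfrac14N^{-K}\le\tfrac14\eps .
$$

Now let $w\in V(z)\setminus E$, and suppose that $w$ is not one of the countably many points of subdivision. It has a visit $t\in[M,2M]$, and $a_{t+1}\ge\amin_M\ge M^{K'}$. So $w$ lies either in a finished segment with time at most $t$, or in an unfinished one with time $t$ and $J\ge M^{K'}$. Therefore the finished segments with time at most $2M$ cover at least half of $V(z)$. They are disjoint, and each is long at some time not exceeding $4M+1\le N/2$.

\medskip\noindent
(b) Let $w\in R$ and let $i_0$ be a power of two. Apply Lemma~\ref{lem:expand}, with exponent $2$, to $T^{m-i}w$ for each power of two $i$ in $[i_0,m]$. The exceptional measures form a geometric series. So if $i_0$ is a large enough absolute constant, then outside a set of measure $1/20$ we have $\amax_{m-i}\le\amin_m/i^2$ for all these $i$. By Lemma~\ref{lem:cone}(i) it follows that $a_k\le4\amin_m/(m-k)^2$ for $k\le m-i_0$, and that $a_k\le3^{i_0}\amin_m$ for $m-i_0<k\le m+1$. Thus, with an absolute constant $B$,
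$$
a_k\le\frac{B\,\amin_m}{(m+2-k)^2}\qquad(0\le k\le m+1).
$$
By \eqref{eq:near} we can fix an absolute constant $\delta\le1/6$ so small that, outside a further set of measure $1/20$,
$$
\|x_k\|>\frac{B\,\delta}{(m+2-k)^2}\qquad(0\le k\le m+1).
$$
Put $\ell=\delta/\amin_m$. Lemma~\ref{lem:expand}, with exponent $K+1$, gives $\ell\le m^{-K-1}\le\eps/10$ outside a set of measure $\OO(1/N)$.

Let $Y$ be the set of $w$ that remain, so that $\mu(Y)\ge0.9-\OO(1/N)$. For $w\in Y$, Lemma~\ref{lem:nocut} applies to $(\ell a_k)$. It shows that none of $x_0,\dots,x_{m+1}$ is an integer on the segment from $w$ to $w+(0,\ell)$, and that the image of this segment under $T^m$ has width and height at least $\delta$. Suppose that $w=z+(0,s)$ with $0<s<0.9\,\eps$. Then this segment is contained in one piece of $V(z)$. The image of that piece lies in a unit square of $R$, so the piece is long at time $m$. Hence
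$$
\int_Rv_m\dd\mu\ge\frac1\eps\int_0^{0.9\eps}\mu\{z\in R:z+(0,s)\in Y\}\dd s\ge0.9\,\big(\mu(Y)-\OO(\eps)\big)\ge\frac34 .\qedhere
$$
\end{proof}

\section{A Doeblin condition for the kicked map}\label{Doeblin}

We keep the assumption \eqref{eq:regime} and take $N$ even. Define
$$
\Phi_{s,s'}(z)=T^N\big(z+(0,s)\big)+(s',0),\qquad
\LL_Ng=\frac1{\eps^2}\int_0^\eps\!\!\int_0^\eps g\circ\Phi_{s,s'}^{-1}\dd s\dd s' .
$$
Each $\Phi_{s,s'}$ is an area-preserving bijection of $\T^2$. So $\LL_N$ preserves integrals and increases neither the $L^1(\mu)$ norm nor the supremum norm. We show that it almost contracts functions of mean zero.

\begin{theo}\label{thm:contract}
There is an absolute constant $c\in(0,1)$ such that, for every measurable $g:\T^2\to[-1,1]$ with $\int g\dd\mu=0$,
$$
\|\LL_Ng\|_1\le(1-c)\|g\|_1+2\int_{\T^2\setminus R}|g|\dd\mu+\OO(1/N).
$$
\end{theo}

The geometric input is that long segments meet after a fixed number of iterates.

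\begin{lemma}[Intersection]\label{lem:cross}
There is an integer $k_0=k_0(\delta)$ with the following property. If $W,W'\subset R$ are segments of positive and negative slope respectively, each with width and height at least $\delta$, then $T^{k_0}W\cap W'\neq\emptyset$.
\end{lemma}

\begin{proof}
Parametrise $W$ affinely by $(0,1)$ and lift it to the plane. Through \eqref{eq:orbit} each $x_k$ becomes a continuous, piecewise affine, real function of the parameter, with slope $a_k\ge\amin_0\ge\delta$. Let $\Delta_k$ be its total increase. Integrating Lemma~\ref{lem:cone}(ii) gives $\Delta_k+\Delta_{k+1}\ge k\delta$. Since $f(y+\Delta)-f(y)\ge\Delta-2$, we deduce that
$$
\Delta_{k+2}\ge\Delta_k+\Delta_{k+1}-2\ge k\delta-2 .
$$
Fix an integer $l>1+5/\delta$. Then $\Delta_{l+1}>3$, so $x_{l+1}$ sweeps through a whole copy of $I$. That is, $T^lW$ contains a graph $\{(u(y),y):y\in I\}$ with $u:I\to\mathbb{R}$ continuous and increasing. Therefore $T^{l+1}W$ contains $\{(x,u(x)+2x):x\in I\}$.

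By the symmetry \eqref{eq:sym}, the curve $T^{-l}W'$ contains a graph $\{(x,\tilde u(x)):x\in I\}$ with $\tilde u$ continuous and decreasing. The function $u(x)+2x-\tilde u(x)$ increases by at least $2$ over $I$, so it takes a value in $2\mathbb{Z}$. Hence the two graphs meet in $\T^2$, and we may take $k_0=2l+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Fix $z=(x_0,x_1)\in\Omega$, and let $V'(z')=\{z'-(s',0):0<s'<\eps\}$. The map $(s,s')\mapsto\Phi_{s,s'}(z)$ is piecewise affine. Its Jacobian has modulus $a_{N+1}$, computed from $(a_0,a_1)=(0,1)$ along the orbit of $w=z+(0,s)$. As $N$ is even, $a_{N+1}\ge a_1=1$. So if $s$ and $s'$ are independent and uniform on $(0,\eps)$, then $\Phi_{s,s'}(z)$ has the density
\begin{equation}\label{eq:density}
p(z,z')=\frac3{\eps^2}\sum_{w\in V(z)\cap T^{-N}V'(z')}\frac1{a_{N+1}(w)}
\end{equation}
with respect to $\mu$, which is one third of area.

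Each $x_k$ is a non-decreasing, piecewise affine function of $s$, and where its slope vanishes it is congruent to $x_0\notin\mathbb{Z}$. So only finitely many $w\in V(z)$ make one of $x_0,\dots,x_{N+1}$ an integer. For almost every $z'$ these points do not occur in \eqref{eq:density}, and we consider only such $z'$.

Let $\gamma$ be one of the segments in Theorem~\ref{thm:growth}(a). Put $t=t(\gamma)$ and $m=m(\gamma)=N-t-k_0$, so that $m\in[N/3,N]$. Let $v'_m=v_m\circ\rho^{-1}$. By \eqref{eq:sym}, a proportion $v'_m(z')$ of $V'(z')$ is covered by disjoint subsegments $\gamma'$ which $T^{-m}$ maps affinely onto segments in $R$ of negative slope, with width and height in $[\delta,3]$. For each such $\gamma'$, Lemma~\ref{lem:cross} applied to $T^t\gamma$ and $T^{-m}\gamma'$ provides a point $w\in\gamma$ with $T^Nw\in\gamma'$.

Since $T$ preserves area, the Jacobian at $w$ may be evaluated at time $N-m$:
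$$
a_{N+1}(w)=\Big|\det\Big(DT^{t+k_0}_w(0,1),\ DT^{-m}_{T^Nw}(1,0)\Big)\Big|
\le2\cdot\frac{3^{k_0+1}}{|\gamma|}\cdot\frac3{|\gamma'|}.
$$
Here the entries of the two vectors have been bounded using the sizes of $T^t\gamma$ and $T^{-m}\gamma'$, together with Lemma~\ref{lem:cone}(i). Distinct pairs $(\gamma,\gamma')$ give distinct points $w$. Summing over the pairs and using $\sum|\gamma|\ge\eps/2$, we obtain
$$
p(z,z')\ge\frac{3^{-k_0}}6\sum_\gamma\frac{|\gamma|}\eps\,v'_{m(\gamma)}(z')\ge2c\,\bar v(z'),
\qquad
\bar v=\frac{\sum_\gamma|\gamma|\,v'_{m(\gamma)}}{\sum_\gamma|\gamma|},
$$
where $c=3^{-k_0}/24$. Now $0\le\bar v\le1$, and $\int_R\bar v\dd\mu\ge3/4$ by Theorem~\ref{thm:growth}(b). Writing $\chi_R$ for the indicator function of $R$, we arrive at the Doeblin condition
$$
\|p(z,\cdot)-2c\chi_R\|_1=1+2c-2\int_R\min\{p(z,z'),2c\}\dd\mu(z')\le1-c\qquad(z\in\Omega).
$$

Finally, decompose
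$$
\LL_Ng=\int_\Omega g(z)\big(p(z,\cdot)-2c\chi_R\big)\dd\mu(z)+2c\chi_R\int_\Omega g\dd\mu+\LL_N\big(g\chi_{\T^2\setminus\Omega}\big).
$$
The first term has $L^1$ norm at most $(1-c)\|g\|_1$. Since $g$ has mean zero and $2c\le1$, each of the other two has norm at most
$$
\int_{\T^2\setminus\Omega}|g|\dd\mu\le\int_{\T^2\setminus R}|g|\dd\mu+\mu(R\setminus\Omega).
$$
The theorem follows, as $\mu(R\setminus\Omega)=\OO(1/N)$.
\end{proof}

\section{Proof of the main theorem}\label{Proof}

Subtracting a constant and rescaling, we may assume that $\int_R\psi\dd\mu=0$ and $|\psi|\le1$. As before we extend $\vphi$ and $\psi$ by zero. Since $H=T^2$, it suffices to prove that $\int(\vphi\circ T^n)\psi\dd\mu=\OO(1/n)$ for large even $n$. Put
$$
q=3+\lceil1/\alpha\rceil,\qquad\eps=n^{-q},\qquad K=2q .
$$
Then the error in Theorem~\ref{thm:shadow} is $\OO(1/n)$, and \eqref{eq:regime} holds whenever $\sqrt n\le N\le n$.

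Divide the time into $\nu=\lfloor n^{1/5}\rfloor$ blocks, of lengths
$$
N_j=2\left\lfloor\frac n{4j^2}\right\rfloor\quad(2\le j\le\nu),\qquad N_1=n-2-\sum_{j=2}^\nu N_j .
$$
For large $n$ every $N_j$ is even, lies in $[\sqrt n,n]$, and is at least $n/(4j^2)$. Let $\Phi^{(j)}$ be the map $\Phi_{s,s'}$ of Section~\ref{Doeblin} with $N=N_j$, all the kicks being independent and uniform on $(0,\eps)$. Consider the random map
$$
\widetilde T=T\circ\Phi^{(1)}\circ\dots\circ\Phi^{(\nu)}\circ T,
$$
in which the longest block acts last.

A vertical kick $s$ just after an iterate of $T$ turns that iterate into $T_s$. A horizontal kick $s'$ just before an iterate turns it into $T_{s'}$. Translations commute and every block has at least two iterates, so each kick can be absorbed into a different iterate. Thus $\widetilde T$ has the form required in Theorem~\ref{thm:shadow}. Averaging that theorem over the kicks gives
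\begin{equation}\label{eq:average}
\int(\vphi\circ T^n)\psi\dd\mu=\int(\vphi\circ T)\,g_0\dd\mu+\OO(1/n),
\end{equation}
where $g_\nu=\psi\circ T^{-1}$ and $g_{j-1}=\LL_{N_j}g_j$.

Each $g_j$ has mean zero and satisfies $|g_j|\le1$. The function $g_\nu$ vanishes outside $R$, and each kick moves a set of measure $\OO(\eps)$ out of $R$. Hence $\int_{\T^2\setminus R}|g_j|\dd\mu=\OO(\nu\eps)=\OO(1/n)$. Theorem~\ref{thm:contract} now yields
$$
\|g_{j-1}\|_1\le(1-c)\|g_j\|_1+\OO(j^2/n),
$$
and therefore
$$
\|g_0\|_1\le(1-c)^\nu+\OO\Big(\frac1n\sum_{j\ge1}j^2(1-c)^{j-1}\Big)=\OO(1/n).
$$
Together with \eqref{eq:average}, this proves Theorem~\ref{thm:main}.\qed

\section{Other linked-twist maps}\label{Others}

We have worked with the annuli for which the theorem of \cite{ss} is stated. It is remarked there that the tower argument adapts to annuli of other widths. In our proof the widths matter in an essential way only in Lemmas~\ref{lem:slow} and~\ref{lem:split}. In general long excursions can also occur near certain rational heights, and the bound $\frac12+\frac14+\frac16<1$ may have to be replaced by an estimate over several returns. We do not carry this out here.

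Two other features of the map were important. Piecewise linearity is what makes the shadowing map $h$ preserve area exactly, so nonlinear twists would require an estimate of its Jacobian. The agreement in sign of the two twists underlies Lemmas~\ref{lem:cone}, \ref{lem:linear} and~\ref{lem:cross}, so the opposed twists studied in \cite{prz} would need different arguments.

\end{document}
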